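# An exact functor from Lagrangian cobordisms to the wrapped Fukaya category

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Liouville manifold and every closed stop, we construct a functor from the Nadler–Tanaka ∞-category of Lagrangian cobordisms to modules over the partially wrapped Fukaya category. For the empty stop we prove that it is exact. For Weinstein manifolds it lands in twisted complexes. This supplies the comparison functor in the Nadler–Tanaka conjecture.

## 1. Introduction

Let $M$ be a Liouville manifold and $\Lambda\subset M$. Nadler and Tanaka [NT] defined a stable ∞-category $\mathrm{Lag}_\Lambda(M)$. Its objects are exact branes in $M\times T^*\mathbb R^n$. Its morphisms are Lagrangian cobordisms that stay away from $\Lambda$ as the cotangent coordinate of time tends to $-\infty$. They conjectured that $\mathrm{Lag}_{\mathrm{sk}M}(M)$ becomes the wrapped Fukaya category $\mathcal W(M)$ after a change of coefficients, and similarly with stops.

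**Previous results.** The best comparison I know is Tanaka's [T1]. He constructs two functors
$$\mathrm{Lag}_M(M)\to \mathrm{Mod}\,\mathcal W(M),\qquad \mathrm{Lag}_{\mathrm{sk}M}(M)\to\mathrm{Mod}\,\mathcal W^{\mathrm{cpt}}(M),$$
and proves in [T2] that they are exact. Neither is the functor in the conjecture. The first allows too few cobordisms, and the second tests only against compact branes. The case of a general stop is left open in [T1, §1.1] and [T2, footnote 1].

Tanaka later proved that cocores generate $\mathrm{Lag}_{\mathrm{sk}M}(M)$ for Weinstein $M$ [T3]. Biran–Cornea [BC], and Bosshard [Bo] in the wrapped setting, obtain cone decompositions from cobordisms with cylindrical ends. Those results do not concern the ∞-category $\mathrm{Lag}$.

**Theorem.** *Let $M$ be a Liouville manifold with $2c_1(M)=0$, and let $\mathfrak f\subset\partial_\infty M$ be any closed set. Let $\Lambda$ be the union of $\mathrm{sk}M$ and the cone over $\mathfrak f$. Work over $\mathbb Z$.*

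**(A)** *There is a functor of ∞-categories*
$$\Xi:\mathrm{Lag}_\Lambda(M)\to\mathrm{Mod}\,\mathcal W(M,\mathfrak f).$$
*For a brane $L\subset M\times T^*\mathbb R^n$,*
$$H^*\Xi(L)(X)=\varinjlim_w HF^*(X^w\times\mathbb R^n,L),$$
*where $X^w$ is a cofinal wrapping of $X$ in the complement of $\mathfrak f$. If $L\subset M$ avoids $\mathfrak f$, then $\Xi(L)$ is represented by $L$.*

**(B)** *If $\mathfrak f=\emptyset$, then $\Xi$ is exact. In general, it is exact on every stable full subcategory whose objects are equivalent to branes avoiding the stop.*

**(C)** *If $M$ is Weinstein and $\mathfrak f=\emptyset$, then $\Xi$ is an exact functor*
$$\mathrm{Lag}_{\mathrm{sk}M}(M)\to \mathrm{Tw}\,\mathcal W(M)$$
*whose image generates the target.*

Take $\mathfrak f=\emptyset$. Restricting $\Xi$ to $\mathrm{Lag}_M(M)$, or restricting its values to compact branes, gives the statements of Tanaka's two theorems in the model of $\mathcal W$ from [GPS1, GPS2].

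The gain is strict. Lazarev and Sylvan [LS] construct high-dimensional Weinstein manifolds $M$ whose wrapped category is $\mathcal W(T^*S^n)[1/p]$. Such an $M$ has no nonempty closed brane $L$, because $H^0(L;\mathbb Z)$ is not a $\mathbb Z[1/p]$-module. So Tanaka's functor on $\mathrm{Lag}_{\mathrm{sk}M}(M)$ vanishes, whereas the image of $\Xi$ generates a nonzero category.

I do not prove that $\Xi$ becomes an equivalence after base change, and I do not compare it with Tanaka's functors at chain level.

**Method.** As in [BC, T1], we test a cobordism against a Lagrangian that passes below it. A noncompact test Lagrangian can do so only if it wraps while it travels, faster than the cobordism does.

We therefore slow every cobordism down and use its time coordinate as the wrapping parameter (§§4–5). Slow cobordisms act coherently on unwrapped Floer complexes (§§6–7). A localization lemma (§3) removes the choices made in slowing down. Exactness comes from one explicit square (§8).

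I use the standard Fredholm, transversality, gluing and orientation theory of exact Lagrangian Floer theory, including clean intersections and moving boundary conditions [Se, AS, FOOO]. The confinement estimates specific to our setting are proved below.

## 2. Definitions

### 2.1 Branes

Let $\lambda$ be the Liouville form and $Z^u$ the Liouville flow. Let $r:M\to[0,\infty)$ be the radial coordinate, so $r\circ Z^u=e^ur$ and $r^{-1}(0)=\mathrm{sk}M$.

Choose a smooth $h\ge0$ on $\partial_\infty M$ with zero set $\mathfrak f$, and put $H_\infty=rh$. Thus $\Lambda=H_\infty^{-1}(0)$. Fix a smooth $H\ge 0$ equal to $H_\infty$ for $r\geq1$. Write $X^w$ for the image of $X$ under the time-$w$ flow of $H$, with the convention $\iota_{X_H}d\lambda=-dH$.

Put $V_n=M\times T^*\mathbb R^n$, with coordinates $(m,q,p)$. For a manifold $P$, write $(b,\beta)\in T^*P$, and put $\rho=r+|p|+|\beta|$.

A *brane over $P$* is a properly embedded Lagrangian $Y\subset V_n\times T^*P$ with a grading, a Spin structure relative to $P$, and a primitive $f_Y$ of $\lambda+p\,dq+\beta\,db$. Over each compact subset of $P$, we require $q$ to be bounded on $Y$ and $f_Y$ to have compact support. In particular $Y$ is eventually conical. A brane in $V_n$ *avoids the stop* if its boundary at infinity misses $\mathfrak f\times\{p=0\}$.

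For $k:P'\to P$ put
$$k^*Y=\{(y,b,dk^*\beta):(y,k(b),\beta)\in Y\}.$$
This is a brane if $k$ is a submersion. More generally, it is a brane if locally $Y=\pi^*Y'$ with $\pi$ and $\pi k$ submersions. We then call $k$ *admissible*. We call $Y$ *trivial* over an open set if it is pulled back there from a point.

The product of a brane with a cotangent fibre is usually not conical, as noted in [T1, §4]. We use the following conical version (compare the cylindrization of [GPS2]). Fix a smooth function $\ell$ with $1\le\ell(p)\le1+|p|$, equal to $1$ for $|p|\le1$ and to $|p|/2$ for $|p|\ge3$. Set
$$\mathrm{st}(Y)=\{(Z^{\log\ell(p)}y,\ q=-\ell'(p)f_Y(y),\ p): y\in Y,\ p\in\mathbb R\}.$$
This is a brane with primitive $(\ell-p\ell')f_Y$. It equals $Y\times T_0^*\mathbb R$ for $|p|\le1$, and $\mathrm{st}$ commutes with pullback. We grade the fibre so that $CF^*(\mathbb R,T_0^*\mathbb R)$ lies in degree $0$.

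### 2.2 Cobordisms

An *$N$-simplex* consists of times $t_0\le\dots\le t_N$ and a brane $Y$ over $\mathbb R_t\times\mathbb R^{N-1}_s$, up to translation in $t$. The dual coordinates are $(\tau,\sigma)$. There are two conditions.

*Collaring.* There are faces $Y_K$ for nonempty $K\subset[N]$, with $Y_{[N]}=Y$. The vertices $Y_i$ are branes in $V_n$. For $|K|\ge2$, the base of $Y_K$ has coordinates $t$ and $s_j$, where $j$ runs over $K^\circ=K\setminus\{\min K,\max K\}$. Near each of the following closed sets, $Y_K$ is pulled back from the indicated face by forgetting coordinates.

| Closed set | Face |
|---|---|
| $t\le t_{\min K}$ | $Y_{\min K}$ |
| $t\ge t_{\max K}$ | $Y_{\max K}$ |
| $s_j\le0$ | $Y_{K\setminus j}$ |
| $s_j\ge1,\ t\le t_j$ | $Y_{K\cap[0,j]}$ |
| $s_j\ge1,\ t\ge t_j$ | $Y_{K\cap[j,N]}$ |

*Non-characteristic condition.* For some neighbourhood $\mathcal U$ of $\Lambda\cup\mathfrak f$ in $M\cup\partial_\infty M$, the function $\tau$ is bounded below on $Y\cap\{m\in\mathcal U,\ p=\sigma=0\}$.

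The colimit of these simplices under $\mathrm{st}$ is $\mathrm{Lag}=\mathrm{Lag}_\Lambda(M)$. This is the definition of [T1, §5], with the times and the conical stabilization made explicit.

We take from [NT] that $\mathrm{Lag}$ is a stable ∞-category, that its degenerate edges are trivial cobordisms, and that $\emptyset$ is a zero object. Part (A) does not use stability. The proofs are unchanged if the non-characteristic condition is imposed for all $\sigma$.

Define the *speed* of a simplex by
$$\delta(Y)=\inf\{c\ge0:\ \tau+cH\text{ is bounded below on }Y\cap\{p=\sigma=0\}\}.$$
Then $\delta(Y_K)\le\delta(Y)=\delta(\mathrm{st}\,Y)$.

The speed is finite. Indeed, take $D$ large and a point of $Y\cap\{p=\sigma=0\}$ with $\tau\le-D$. It flows backwards within $Y$ to a point with $\tau=-D$, and that point has $m\notin\mathcal U$. Outside $\mathcal U$ we have $H_\infty\ge\epsilon>0$. By homogeneity, $H_\infty\ge\epsilon|\tau|/D$ at the original point.

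### 2.3 The wrapped category

Let $X\subset M$ avoid $\mathfrak f$ and let $L\subset V_n$, both eventually conical. Put
$$\Sigma(X,L)=\{w\in\mathbb R:\partial_\infty(X^w\times\mathbb R^n)\cap\partial_\infty L\ne\emptyset\}.$$
This set is closed. It has measure zero because the isotopy $\partial_\infty(X^w\times \mathbb R^n)$ is positive. Locally it is the family of 1-jets of the constant functions $w$. The crossing times are then critical values of the jet coordinate on $\partial_\infty L$, so Sard's theorem applies.

Choose countably many test branes $X_i$ avoiding $\mathfrak f$, representing all isotopy classes. Choose countable dense sets $D_i\subset[0,\infty)$ and compactly supported perturbations $X_{i,w}$ of $X_i^w$ for $w\in D_i$. By choosing them one at a time, we make them mutually transverse and disjoint at infinity. Order them by $w$.

Let $\mathcal O$ be the directed $A_\infty$-category with $\hom(X,X')=CF^*(X,X')$ for $X>X'$. Choose its Floer data so that, for each tuple of objects, they equal one fixed cylindrical $J_M$ outside a compact set.

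We use the following facts from [GPS1, §§3.3–3.5] and [GPS2, §2].

- The wrapping $X_i^w$ is cofinal, being a complete Reeb flow on $\partial_\infty M\setminus\mathfrak f$.
- The continuation elements $X_{i,w'}\to X_{i,w}$, for $w'>w$, are closed under composition.
- The functor $\varinjlim_wHF^*(X_{i,w},-)=HW^*(X_i,-)$ inverts continuation elements.
- Localizing $\mathcal O$ at these elements gives $\mathcal W=\mathcal W(M,\mathfrak f)$, whose cohomology is $HW^*$.

For a right $\mathcal O$-module $P$, its localization $P_{\mathcal W}=P\otimes_{\mathcal O}\mathcal W$ satisfies
$$H^*P_{\mathcal W}(X_i)=\varinjlim_wH^*P(X_{i,w}).\tag{1}$$
To see this, note that the right side is a homological functor of $P$ that preserves sums. It kills the cones of continuation elements, so it inverts $P\to P_{\mathcal W}$. On $\mathcal W$-modules it is evaluation at $X_i$.

## 3. Two localization lemmas

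For a semisimplicial set $X$, let $X^+$ be the simplicial set obtained by freely adding degeneracies.

We test localizations in marked simplicial sets [HTT, §3.1]. That model structure is left proper, its cofibrations are the monomorphisms, and its weak equivalences are closed under filtered colimits. By skeletal induction, a natural map between functors preserving colimits and monomorphisms is therefore a weak equivalence as soon as it is one on simplices.

Let $\mathrm{Simp}(X)$ be the category of simplices of $X$, with an arrow $Y\to Y_K$ for each nonempty set $K$ of vertices of $Y$.

**Lemma 1.** *The first-vertex map $N\,\mathrm{Simp}(X)\to X^+$ is a localization at the arrows with $0\in K$.*

*Proof.* It suffices to treat an $N$-simplex. The map is then $K\mapsto\min K$, from the nonempty subsets of $[N]$ to $[N]$. It has the section $j\mapsto[j,N]$, and the natural arrows $[\min K,N]\to K$ are marked. ∎

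**Lemma 2.** *Let $\mathcal C$ be a simplicial set and $X\to\mathcal C$ a semisimplicial map. Suppose that, for every finite semisimplicial set $K$, including $K=\emptyset$, this map has the right lifting property against the inclusion $K\subset K^\triangleright$ into the cone. Then $X^+\to\mathcal C$ is a localization at the edges lying over degenerate edges.*

*Proof.* Apply skeletal induction to $\mathcal D\mapsto(X\times_{\mathcal C}\mathcal D)^+$, with the edges over degenerate edges of $\mathcal D$ marked. This reduces the claim to $\mathcal C=\Delta^N$.

Given a finite $K\to X$, enlarge it as follows. For $j=0,\dots,N$ in turn, cone off the part of the current complex lying over $[0,j]$, using a new last vertex $v_j$ over $j$. By hypothesis the resulting complex $K'$ still maps to $X$.

Let $R_j:K'^+\to K'^+$ keep the initial face of each simplex that lies over $[0,j-1]$, and replace each vertex over $i\ge j$ by $v_i$. The cone with vertex $v_j$ gives a simplicial homotopy $R_{j+1}\Rightarrow R_j$ along marked edges. Now $R_{N+1}$ is the identity, and $R_0$ is the projection to $\Delta^N$ followed by the section $(v_0,\dots,v_N)$. Hence $K'^+\to\Delta^N$ is a marked equivalence.

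The complexes $K'$ are cofinal among finite complexes over $X$, so $X$ is their filtered colimit. ∎

## 4. Slowing down

Call $a\in\mathbb R$ *generic* for $L$ if $a\notin\Sigma(X,L)$ for all $X\in\mathcal O$. Almost every $a$ is generic.

A *slow simplex* is a collared brane $Y$ with $\delta(Y)<1$ and with times $a_0<\dots<a_N$, each $a_i$ generic for $Y_i$. Here we do not divide by translation. Let $\mathbf S$ be the stabilized semisimplicial set of slow simplices.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$, $\zeta=1$ on $[1,\infty)$, $0<\zeta'\le2$ on $(0,1)$, and $\zeta(\frac12)=\frac12$.

Let $(Y;t_0,\dots,t_N)$ be a simplex of $\mathrm{Lag}$. Given generic $a_0<\dots<a_N$, put
$$g_{ik}(a)=t_i+(t_k-t_i)\,\zeta\Big(\frac{a-a_i}{a_k-a_i}\Big).$$
Call $(a_i)$ a *schedule* if the following hold.

- **(S1)** For $i<k$, we have $a_k-a_i>2(t_k-t_i)\,\delta(Y_{[0,k]})$.
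- **(S2)** For $i<j<k$, the brane $Y_{[0,k]}$ is trivial near $\{s_j\ge1,\ t_j\le t\le g_{ik}(a_j)\}$.

These conditions pass to faces, so scheduled simplices form a semisimplicial set $\widetilde{\mathrm{Lag}}$.

If $a_0,\dots,a_{N-1}$ is a schedule for $Y_{[0,N-1]}$, every sufficiently large generic $a_N$ completes it. For (S2), use that $g_{iN}(a_j)\to t_i\le t_j$ as $a_N\to\infty$. One value of $a_N$ serves for finitely many simplices. By Lemma 2,
$$\widetilde{\mathrm{Lag}}{}^+\to\mathrm{Lag}\ \text{ is a localization at the scheduled degenerate edges.}\tag{2}$$

For $\{0,N\}\subset S\subset[N]$, let $g_S$ equal $g_{ik}$ on $[a_i,a_k]$ whenever $i<k$ are consecutive in $S$. Extend it by constants outside $[a_0,a_N]$. Put
$$\pi_S(s)=\prod_{j\in S^\circ}\zeta(3s_j-1)\prod_{j\notin S}\big(1-\zeta(3s_j-1)\big),\qquad g(a,s)=\sum_S\pi_S(s)\,g_S(a).$$
Let $Y^{\rm sl}$ be the pullback of $Y$ along $(a,s)\mapsto(g(a,s),3s)$.

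**Lemma 3.** *The assignment $Y\mapsto Y^{\rm sl}$ is a semisimplicial map $\widetilde{\mathrm{Lag}}\to\mathbf S$.*

*Proof.* Where $\partial_ag>0$, the map of bases is a local diffeomorphism. Suppose $\partial_ag=0$. The smallest $S$ with $\pi_S>0$ is $S_0=\{0,N\}\cup\{j:s_j\ge\frac23\}$, and $g_{S_0}'(a)=0$. This forces all $g_S(a)$ with $S\supset S_0$ to equal one $t_j$ with $j\in S_0$. So $Y$ is trivial near the image point, and the map is admissible.

Near $s_j\le0$, only sets $S\not\ni j$ contribute to $g$. Near $s_j\ge1$, only sets $S\ni j$ contribute. It follows that $Y^{\rm sl}$ is collared, with faces $(Y_K)^{\rm sl}$.

It remains to bound the speed. A covector $(\tau,\sigma)$ pulls back to
$$\tau'=\tau\,\partial_ag,\qquad \sigma'_j=3\sigma_j+\tau\,\partial_{s_j}g.$$
If $s_j\le\frac13$, then $\partial_{s_j}g=0$. If $s_j\ge\frac13$, then $\sigma_j=0$ on $Y$. Hence $\sigma'=0$ implies $\sigma=0$.

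Assume $a_0<a<a_N$. Let $j$ be the least element of $\{l:s_l>\frac13\}\cup\{N\}$ with $a_j\ge a$. Each contributing $g_S$ is given at $a$ by some $g_{ik}$ with $k\ge j$. There are two cases.

If $g\le t_j$, the point comes from $Y_{[0,j]}$. By (S1), $\delta(Y_{[0,j]})\,\partial_ag$ is bounded by a constant less than $1$.

If $g>t_j$, then $g\le g_{ik}(a_j)\le t_k$ for some contributing pair with $i<j<k$. The point comes from $Y_{[0,k]}$, and $\tau=0$ by (S2).

Thus $\delta(Y^{\rm sl})<1$. ∎

## 5. Branes over simplices

We next move a slow simplex $Y$ to a base on which all face maps have the same form. The construction is a smooth version of Adams's cube of paths in a simplex.

Let $\theta_0,\dots,\theta_N$ be barycentric coordinates on $\Delta^N$. For $1\le j\le N$ put
$$y_j=\theta_j+\dots+\theta_N,\qquad \nu_j=\log\frac{y_j}{1-y_j}\in[-\infty,\infty].$$
Define
$$t=a_0+\sum_j(a_j-a_{j-1})\,\zeta(\nu_j),\qquad s_j=\nu_j-\nu_{j+1}.$$
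The function $t$ is smooth on $\Delta^N$ and nondecreasing in each $y_j$. On each face it restricts to the corresponding function for that face.

Call a point *active* if some $\nu_j$ lies in $(0,1)$. At an inactive point, $dt=0$ and $t=a_j$ for some $j$, and $s_j\ge1$ if $0<j<N$.

Near a point of the open face $K$, pull back $Y_K$ along $\kappa_K=(t,(s_j)_{j\in K^\circ})$. For a vertex, use the constant map. At an active point, $\kappa_K$ restricts to a local diffeomorphism on that face. At an inactive point, $Y_K$ is trivial near the image.

These local pullbacks agree. Indeed, consider a nearby point in a larger face. The additional $s_j$ with $\min K<j<\max K$ are near $0$. The coordinates $s_{\min K}$ and $s_{\max K}$, when present, are large, and $a_{\min K}\le t\le a_{\max K}$. So the collaring conditions identify the two descriptions.

Choose a smooth $\theta:\mathbb R\to[0,\infty)$ vanishing on $(-\infty,0]$, with $\theta'>0$ on $(0,\infty)$ and $\theta(1)=1$. Let
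$$B_N=\Big\{x\in[-4,\infty)^{N+1}:\sum_j\theta(x_j)=1\Big\},$$
and map it to $\Delta^N$ by $\theta_j=\theta(x_j)$. Over each open face, the image of the differential is the tangent space of that face. So we can pull back once more and obtain a brane $\hat Y$ over $B_N$. It has the following properties.

- On $\{x_j\le0\}=B_{N-1}\times[-4,0]$, both $\hat Y$ and $t$ are pulled back from the $j$-th face.
- Near an inactive point, $\hat Y$ is trivial.
- Near an active point, $\hat Y$ is pulled back from some $Y_K$ by a submersion preserving $t$.

For $X\in\mathcal O$ and a smooth function $\phi$ on $B_N$, define the *test Lagrangian*
$$T(X,\phi)=\{(m,q,0,b,\beta):\ m\in X^{t(b)},\ \beta=-H(m)\,dt-d\phi\}.$$
Let $G$ be the time-one flow of the Hamiltonian $t(b)H(m)$. Then
$$T(X,\phi)=G\big(X\times\mathbb R^n\times\mathrm{graph}(-d\phi)\big),$$
which gives it a grading and a Spin structure. It is asymptotically conical, and its boundary at infinity does not depend on $\phi$.

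**Lemma 4.** *(a) $T(X,\phi)$ and $\hat Y$ are disjoint at infinity.*

*(b) Over any compact set of active points, $T(X,\phi+Rt)\cap\hat Y=\emptyset$ for large $R$.*

*Proof.* Over inactive points, (a) is the genericity of the $a_j$. For active points, note that the conical end of $Y_K\cap\{p=\sigma=0\}$ satisfies
$$\tau\ge-cH_\infty\quad\text{for some }c<1.\tag{3}$$
The end of $T(X,\phi)$ has $p=\sigma=0$ and $\tau=-H_\infty<0$, since $X$ avoids $\mathfrak f$. This proves (a).

Suppose there are intersection points with $R\to\infty$. They have $\tau=-H-R+O(1)$ and $\sigma=O(1)$. They also have $r=O(|\tau|)$, because $h$ is bounded below on the ends of the relevant $X^t$. After Liouville rescaling, a subsequence converges to a point of the end of some $Y_K$ with $p=\sigma=0$, $\tau<0$ and $\tau\le-H_\infty$. This contradicts (3). ∎

## 6. Floer modules

Put $\phi_0=\sum_j(x_j+2)^2$ and $T(X)=T(X,\phi_0)$. Write $U=V_n\times T^*B_N$.

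The *$j$-th collar* is $\{x_j\le-1\}$, on which $\xi_j$ denotes the coordinate dual to $x_j$. The *$j$-th slice* is $\{x_j=-2,\ \xi_j=0\}$. It is the space $U$ of the $j$-th face. If $Y$ is a stabilization, there is one more collar, $\{|p_n|\le\frac12\}$, with slice $\{q_n=p_n=0\}$. Within any collar, $T(X)$ meets $\hat Y$ only in the slice.

**Proposition 5.** *There is a functor $C:\mathrm{Simp}(\mathbf S)\to\mathrm{Mod}\,\mathcal O$ with $C(Y)(X)=CF^*(T(X),\hat Y)$. Its structure maps are the projections onto the generators lying in slices.*

### 6.1 Floer data

**Perturbations.** For each $X$ we perturb $\hat Y$ to a brane $\hat Y_X$ transverse to $T(X)$.

For each face $K$, take a Hamiltonian on the space $U$ of that face, supported where $\rho$ is bounded and all $x_j>-1$. Extend it to $U$ by multiplying by cutoffs in the $x_j$ with $j\notin K$. These cutoffs equal $1$ for $x_j\le-1$ and are supported in $x_j<0$. Apply the resulting flows in order of $|K|$. For a stabilization, use the previous Hamiltonians times a cutoff in $p_n$, equal to $1$ on its collar and supported in $|p_n|<1$.

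Such perturbations are compactly supported on $\hat Y$ and preserve all the product structures on collars. They are parametrized by a convex set. Transversality holds by induction on the collars, and by a generic choice elsewhere. We let each flow move each $q_l$ by at most $1$. Then all perturbed branes lie in a box $|q_l|<q_{\max}$ depending only on $Y$.

**Curves.** For $X_0>\dots>X_k$, consider strips $u:\mathbb R\times[0,1]\to U$ with $k$ punctures on the lower edge. The lower edge maps successively to $T(X_0),\dots,T(X_k)$. The upper edge follows a path of perturbations from $\hat Y_{X_0}$ to $\hat Y_{X_k}$. The input is at $+\infty$ and the output is at $-\infty$.

Consecutive test Lagrangians meet cleanly, with one component $\mathbb R^n\times B_N$ for each point of $X_{i-1}\cap X_i$. At the $i$-th puncture, $u$ converges to an unconstrained point of a prescribed component. Similar curves define the Künneth functor in [GPS2].

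**Almost complex structures.** Call the image under $G$ of the splitting $TM\oplus T(T^*(\mathbb R^n\times B_N))$ the *$G$-splitting*. We use compatible families $J_z$, consistent with gluing, with the following properties.

- **(J1)** On each collar, $J_z$ preserves the coordinate plane normal to the slice. On the slice it restricts to the datum already chosen there. For $|q_l|\ge q_{\max}$ it preserves the $(q_l,p_l)$-plane.
- **(J2)** Near the punctures, and on components that bubble off at them, $J_z$ preserves the $G$-splitting. Along $G(M\times\mathbb R^n\times\mathrm{graph}(-d\phi_0))$, its $M$-block is the datum of $\mathcal O$.
- **(J3)** For large $\rho$, with a threshold depending on the tuple, $J_z$ has the form described next.

The map $G$ commutes with the Liouville flow only where $r$ is large, so we need two reference structures. Let $J'$ be conical. Let $J''$ be the image under $G$ of a conical structure that preserves the product splitting and has $M$-block $J_M$ near $\{p=\beta=0\}$ at infinity. Choose both subject to (J1). Choose them equal on a conical neighbourhood $\mathcal N$ of the end of $G\{p=\beta=0\}$, which is possible because $r$ is large there.

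Put $A_i=\{4^i\le\rho\le2\cdot4^i\}$. Condition (J3) requires:

- $J_z=J'=J''$ on $\mathcal N$;
- $J_z=J''$ on the even shells $A_i$ when $\operatorname{Im}z\le\frac23$;
- $J_z=J'$ on the odd shells $A_i$ when $\operatorname{Im}z\ge\frac13$.

The use of alternating shells is Groman's idea [Gr].

All the splittings above are mutually compatible, since $t$ is independent of the collar coordinates. To extend partially specified data, patch metrics for which the splittings are orthogonal and take the polar decomposition. So the data can be chosen by induction on $n$, $N$ and $k$. We choose them independently of the gradings and Spin structures on $Y$.

### 6.2 Confinement

**Lemma 6.** *(a) Every curve lies in $\{x_j\ge-2,\ |q_l|\le q_{\max}\}$. If its output lies in a slice, so does the whole curve. If neither end lies in the $j$-th slice, the curve misses $\{x_j<-1\}$.*

*(b) After applying $G^{-1}$, a component that bubbles off at the punctures is a curve in $M$ for the data of $\mathcal O$, times a constant.*

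*Proof.* Let $\chi\ge0$ be supported in $x_j<-1$. By (J1), the form $\chi(x_j)\,d\xi_j\wedge dx_j$ is nonnegative on complex lines. On the collar, $\xi_j=0$ along the upper edge and $\xi_j=-2(x_j+2)$ along the lower edge. Stokes' theorem gives
$$0\le\int u^*\big(\chi\,d\xi_j\wedge dx_j\big)=\int_{x_j(\mathrm{in})}^{x_j(\mathrm{out})}2(x+2)\chi(x)\,dx.$$
This excludes a curve with output in the slice and input outside it.

Suppose the right side vanishes for all $\chi$ supported in an open interval. Then $(x_j,\xi_j)\circ u$ is locally constant over that interval. By connectedness, either $u$ misses the interval or $(x_j,\xi_j)\circ u$ is constant. This proves the assertions about $x_j$.

The same argument applies to $d(\chi(q_l)p_l\,dq_l)$ on $|q_l|>q_{\max}$, and to $d(-\chi(p_n)q_n\,dp_n)$ on the stabilization collar. In both cases the primitive vanishes on all boundary conditions.

For (b), use the symplectic form of $T^*(\mathbb R^n\times B_N)$, transported by $G$. It is nonnegative on complex lines by (J2). Its integral is zero, because the whole boundary projects to one exact Lagrangian. ∎

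**Lemma 7.** *For a fixed simplex and a fixed tuple $X_0>\dots>X_k$, all curves lie in one compact set.*

*Proof.* Exactness and the compact support of the perturbations give an energy bound $E$. By Lemma 6 it suffices to bound $\rho$.

For large $\rho$ the test Lagrangians lie in $\mathcal N$. By Lemma 4(a), their distance from $\hat Y$, from each other, and from the complement of $\mathcal N$ tends to infinity. Hence, for large $\rho_0$, any vertical segment of the strip mapped into $\{\rho\ge\rho_0\}$ has length at least $1$. The set of such segments has measure at most $E$. Every point of the strip is thus within bounded distance of a point where $\rho\circ u\le\rho_0$.

It remains to bound the number of shells crossed by $u$ on a disc or half-disc $D$ of radius $\frac1{20}$. The concentric disc $2D$ lies in $\operatorname{Im}z\le\frac23$ or in $\operatorname{Im}z\ge\frac13$. So over $2D$, the structure $J_z$ equals one fixed reference structure on all distant shells of one parity. That structure and the boundary conditions met by $2D$ have bounded geometry.

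Apply monotonicity [Si] to the graph of $u$ in $2D\times U$. Each such shell crossed by $u|_D$ contributes a fixed positive area. The graph has total area at most $E+1$. ∎

### 6.3 Proof of Proposition 5

If the output of a curve lies in no slice, then $J_z$ is unconstrained near that output. Generic data make such curves regular. Here we allow rapidly decaying perturbations on the strip-like ends, as in [AS].

Otherwise the curve lies in a slice, and it is regular there by induction. Its normal operator has the form $\partial_{\operatorname{Re}z}+J^\perp(z)\partial_{\operatorname{Im}z}$ on a trivial plane bundle, with two constant transverse lines as boundary conditions. This operator has index $0$. It is injective by Stokes' theorem, hence invertible. So the curve is regular in $U$.

The space of these normal operators is contractible, so their determinant lines are canonically trivial. The normal intersection has degree $0$, since it is either the minimum of $(x_j+2)^2$ or the point $\mathbb R\cap T_0^*\mathbb R$. Counts in a slice therefore agree with those of the face, including signs and degrees.

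By Lemma 7, Gromov compactness applies. The one-dimensional moduli spaces end in broken strips or in components that bubble off at the punctures. By Lemma 6(b), the latter contribute exactly the operations of $\mathcal O$. They are regular, and their evaluation maps to $\mathbb R^n\times B_N$ are submersions, so ordinary gluing applies. Thus $C(Y)$ is an $\mathcal O$-module.

By Lemma 6(a), projection to a slice is a strict module map, and $C(\mathrm{st}\,Y)=C(Y)$. These projections commute with each other. ∎

### 6.4 Invariance

**Lemma 8.** *Fix $X$. Suppose that, for each $j$, the function $\phi-\phi_0$ is independent of $x_j$ on $\{x_j\le-3\}$. Then, for any choices of data, continuation gives a homotopy equivalence*
$$C(Y)(X)\simeq CF^*(T(X,\phi),\hat Y).$$
*If $\phi-\phi_0$ is independent of $x_j$ on the whole $j$-th collar, then projection to the $j$-th slice intertwines this map with the continuation map of the face.*

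*Proof.* For the other indices $j$, impose the collar conditions only on $x_j\le-3$. Move $\phi_0$ linearly to $\phi$ along the lower edge, and interpolate the other data, including $J'$ and $J''$.

The proof of Lemma 6 applies on every collar where $\partial_{x_j}\phi$ is unchanged. The energy stays bounded because $\phi-\phi_0$ is bounded.

Lemma 7 also applies. The boundary at infinity does not move, and $d(\phi-\phi_0)$ has norm $O(\rho^{-1/2})$ as a tangent vector in the conical metric. So the boundary condition for the graph has bounded geometry. It becomes Lagrangian after adding a bounded exact term to the form on $2D\times U$. The usual continuation argument completes the proof. ∎

## 7. Proof of (A)

**Proposition 9.** *(a) For every slow simplex, $C(Y)\to C(Y_0)$ is a quasi-isomorphism.*

*(b) Let $Y$ be the trivial cobordism on $L$ with times $a<a'$. If $[a,a']\cap\Sigma(X,L)=\emptyset$, then $C(Y)(X)\to C(Y_1)(X)$ is a quasi-isomorphism.*

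*Proof.* Choose a function $k_-$ with $k_-'<0$ and $k_-(x)=(x+2)^2$ for $x\le-3$.

(a) Put $\phi_1=k_-(x_0)+\sum_{j\ge1}(x_j+2)^2$. We claim that, for large $R$, all points of $T(X,\phi_1+Rt)\cap\hat Y$ lie over $x_1=\dots=x_N=-2$.

By Lemma 4(b), we need only consider an open neighbourhood of the inactive set on which $\hat Y$ is trivial. An intersection point there satisfies
$$(H+R)\,dt+d\phi_1=0.$$

Where $\theta_0<1$, define a tangent vector $v$ by $\dot x_0=-1$ and, for $j\ge1$,
$$\dot x_j=\frac{\theta'(x_0)}{1-\theta_0}\cdot\frac{\theta(x_j)}{\theta'(x_j)}\ \text{ if }x_j>0,\qquad \dot x_j=0\ \text{ otherwise.}$$
It rescales all the $y_j$ at a common nonnegative rate, so $v(t)\ge0$. Also $v(\phi_1)>0$. Hence there are no solutions where $\theta_0<1$.

Where $\theta_0=1$, we have $dt=0$ and $d\phi_1=\sum_{j\ge1}2(x_j+2)\,dx_j$. This proves the claim.

After a sufficiently small perturbation of $\hat Y$, all generators still lie in the slice of the vertex $0$. Projection to that slice is then an isomorphism, and Lemma 8 gives (a).

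(b) Use $\phi=(x_0+2)^2+k_-(x_1)-Rt$. By hypothesis the sets $(X^t\times\mathbb R^n)\cap L$, for $t\in[a,a']$, lie in one compact set. Take $R$ larger than the maximum of $H$ on it. The argument of (a), with the two vertices exchanged, puts all intersections over $x_0=-2$. ∎

By Proposition 9(a) and Lemma 1, $C$ descends to a functor
$$F:\mathbf S^+\to\mathrm{Mod}\,\mathcal O,\qquad F(L,a)(X)=CF^*(X^a\times\mathbb R^n,L).$$

**Proposition 10.** *The map $F(L,a)\to F(L,a')$ induced by a trivial cobordism becomes an equivalence in $\mathrm{Mod}\,\mathcal W$.*

*Proof.* Fix $i$ and put $\Sigma=\Sigma(X_i,L)$. For $w\in D_i$ and generic $c\in[a,a']$, let
$$E(w,c)=H^*F(L,c)(X_{i,w}).$$
This is a functor on the product of two ordered sets. Continuation elements act in $w$, and trivial cobordisms act in $c$. By Proposition 9(b), $E(w,c)\to E(w,c')$ is an isomorphism whenever $[w+c,w+c']$ misses $\Sigma$.

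By (1), we must prove that $\varinjlim_wE(w,a)\to\varinjlim_wE(w,a')$ is bijective. We treat injectivity and surjectivity together.

- For injectivity, take $x\in E(w_0,a)$ that dies in $E(w_0,a')$. Call $(w,c)$ *good* if $x$ dies in $E(w,c)$.
- For surjectivity, take $x\in E(w_0,a')$. Call $(w,c)$ *good* if the image of $x$ in $E(w,a')$ lifts to $E(w,c)$.

In both cases the good set is upward closed and contains $(w_0,a')$. We must show that it contains some $(w,a)$.

Suppose not. For $w\ge w_0$, let $c(w)\in[a,a']$ be the infimum of the $c$ for which $(w,c)$ is good. This function is nonincreasing. Goodness cannot change across an isomorphism, so $w+c(w)\in\Sigma$ for every $w$.

Since $\Sigma$ is closed and has measure zero, it misses an interval $I$ lying beyond $w_0+a'$. Choose $w_0<w_1<\cdots\to\infty$ in $D_i$, with steps smaller than the length of $I$. The sequence $w_k+c(w_k)$ starts below $I$ and tends to infinity. Its upward steps are smaller than the length of $I$. So it enters $I$, which is a contradiction. ∎

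Consider the composite
$$\widetilde{\mathrm{Lag}}{}^+\to\mathbf S^+\xrightarrow{F}\mathrm{Mod}\,\mathcal O\to\mathrm{Mod}\,\mathcal W.$$
By Proposition 10 it inverts the scheduled degenerate edges. By (2) it descends to $\Xi:\mathrm{Lag}\to\mathrm{Mod}\,\mathcal W$. The formula in (A) is (1).

Finally, suppose $L\subset M$ avoids $\mathfrak f$. Then $H^*F(L,a)=HF^*(-,L^{-a})$, with the usual Floer products. Hence $H^*\Xi(L)\cong HW^*(-,L^{-a})\cong HW^*(-,L)$ as $H^*\mathcal W$-modules. By the Yoneda lemma, the class corresponding to the unit defines a quasi-isomorphism $\mathcal W(-,L)\to\Xi(L)$. This proves (A). ∎

## 8. Exactness

Let $A\subset V_n$ be a brane avoiding the stop. We construct squares in $\mathrm{Lag}$ of the form
$$\begin{matrix}A&\to&\emptyset\\ \downarrow&&\downarrow\\ \emptyset&\to&A'\end{matrix}\tag{4}$$
in which $A'$ is $A$ with its brane structure shifted by a fixed amount.

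### 8.1 A Lagrangian surface

The following surface is a collared form of the conjugate Lagrangian at a crossing [STWZ].

Choose a smooth $\alpha$ with $\alpha=0$ on $(-\infty,-1]$ and $\alpha''>0$ on $(-1,\infty)$. Choose an odd function $\mu$, positive on $(0,\infty)$, with $\mu(u)=u$ near $0$ and $\mu(u)=1$ for $u\ge2$. Let $Q\subset T^*\mathbb R^2_{u,v}$ be defined by the generating family
$$\Phi(u,v;e)=\mu(u)\alpha(e)+\mu(v)\alpha(-e)-2\alpha(0)\big[\zeta(u-1)\zeta(v-1)-\zeta(-u-1)\zeta(-v-1)\big].$$

The fibre-critical equation $\mu(u)\alpha'(e)=\mu(v)\alpha'(-e)$ is cut out transversally. It has one solution over each point with $uv>0$, and none where $uv<0$. Over the origin it gives the embedded curve $(\alpha(e),\alpha(-e))$ of covectors. The parts $e\ge1$ and $e\le-1$ are positive conormal half-planes to the axes $u=0$ and $v=0$, and $\Phi=0$ on them.

Thus $Q$ is embedded and contractible, and it is a brane with primitive $f_Q=\Phi$. It is independent of $u$ for $|u|\ge2$, and of $v$ for $|v|\ge2$. Where $u,v\le-2$ or $u,v\ge2$, it is the zero section with primitive $0$. Give it the brane structure that is standard where $u,v\le-2$.

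### 8.2 The square

We make $A\times Q$ conical, following [GPS2]. Let $\rho_1\ge0$ be a smooth function on $V_n$ that is independent of $q$, homogeneous at infinity, and comparable there to $r+|p|$. For small $\epsilon>0$ put
$$\ell_1=\ell(\epsilon\rho_1),\qquad \ell_2=\ell\big(\epsilon(\beta_u+\beta_v)\big).$$
Choose $K$ so large that $f_A=0$ for $\rho_1\ge K/2$ and $Q$ is conormal for $|\beta|\ge K/2$. Below, $y\in A$ and $(b,\beta)\in Q$.

1. In the region $\{\rho_1\le K\ell_2\}$, replace $A\times Q$ by the points
$$\big(Z^{\log\ell_2(\beta)}y,\ b-f_A(y)\nabla\ell_2(\beta),\ \beta\big),\qquad\rho_1(y)\le K.$$
2. In the region $\{|\beta|\le K\ell_1\}$, replace it by the points
$$\big(\varphi_{\ell_1}^{-f_Q(b,\beta)}y,\ b,\ \ell_1(y)\beta\big),\qquad|\beta|\le K,$$
where $\varphi_{\ell_1}$ is the Hamiltonian flow of $\ell_1$.

The two pieces are exact, with primitives $f_Q+(\ell_2-\beta\cdot\nabla\ell_2)f_A$ and $f_A+(\ell_1-Z\ell_1)f_Q$. The first is embedded because it preserves $\beta$, and the second because it preserves $\rho_1$. Each agrees with $A\times Q$ near the frontier of its region. For small $\epsilon$ the regions meet only where $\ell_1=\ell_2=1$.

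We obtain a brane $A\otimes Q$ over $\mathbb R^2$. It is independent of $u$ for $|u|\ge3$, and of $v$ for $|v|\ge3$. It is trivial with fibre $A$ where $u,v\le-3$. It is trivial with a shifted fibre $A'$ where $u,v\ge3$.

Pull it back along
$$(u,v)=10\,\big(t-1+c(s),\ t-1-c(s)\big).$$
Let $Y'$ be the pullback for $c(s)=\zeta(3s-1)-\frac12$, and $Y''$ the pullback for $c\equiv-\frac12$. Both maps are admissible, since $|u-v|=10$ wherever $c'=0$. These branes are collared, with times $0,1,2$ and vertices $A,\emptyset,A'$. They have the same long edge.

They are also non-characteristic. Very negative values of $\tau$ occur only in the second piece, where $\tau\ge-C(1+\epsilon\rho_1)$ and the $V_n$-component is close to the end of $A$. Since $A$ avoids the stop, such points with $p=0$ stay away from $\Lambda$ and satisfy $\rho_1=O(H)$.

So $Y'$ and $Y''$ form a square (4) in $\mathrm{Lag}$, and their speeds are $O(\epsilon)$. Generic times $a,a+\eta,a+2\eta$ are a schedule for both once $\epsilon\ll\eta$.

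**Proposition 11.** *Fix $X\in\mathcal O$ and a generic $a$. For small $\eta$ and $\epsilon\ll\eta$, the functor $F(-)(X)$ takes the slowed square to a Cartesian square.*

*Proof.* Keep the names $Y',Y''$ for the slowed simplices. We must show that the surjection
$$C(Y')\times_{C(Y'_{02})}C(Y'')\longrightarrow C(Y'_{12})\times_{C(A')}C(Y''_{12})\tag{5}$$
has acyclic kernel at $X$.

*Step 1: the kernel is a Floer complex.* Glue two copies of $B_2\cap\{x_1\ge-2\}$ along $x_1=-2$. The result is a disc $B$ with two sides, $\partial_-=\{x_2=-4\}$ and $\partial_+=\{x_0=-4\}$. The branes glue to a brane $\hat Y$ over $B$. By Lemma 8 we may assume that the Floer data glue smoothly.

By Lemma 6, curves do not cross the seam. So the source of (5) is $CF^*(T(X),\hat Y)$ over $B$, and the kernel is spanned by the generators with $x_0>-1$. Curves between these generators miss $\{x_0<-1\}$.

The kernel is therefore $CF^*(T(X,\phi_+),\hat Y)$. Here $\phi_+$ is obtained from $\phi_0$ by replacing $(x_0+2)^2$ with a function that has positive derivative and agrees with it for $x_0\ge-\frac32$.

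The proof of Lemma 8 applies over $B$. So it suffices to find $\phi$ such that $T(X,\phi)\cap\hat Y=\emptyset$ and, for $j=0,2$, the difference $\phi-\phi_+$ is independent of $x_j$ on $\{x_j\le-3\}$.

*Step 2: displacing the surface.* Let $\hat Q\subset T^*B$ be the pullback of $Q$. It does not depend on $\eta$ or $\epsilon$.

The sets $\{u=0\}$ and $\{v=0\}$ are embedded arcs from $\partial_-$ to $\partial_+$. In the original coordinates they are the graphs $t=1\mp c(s)$, continued along the collars. They cross once, transversally.

The projection of $\hat Q$ to $B$ consists of the two triangles bounded by these arcs and by $\partial_\pm$. Identify it with $\{(x,y):|y|\le|x|\le1\}$, so that $\partial_\pm$ corresponds to $x=\pm1$. The coordinate $x$ extends to a function $\psi$ on $B$. On the two triangles $\psi$ has no critical point, and it increases along both arcs. We can arrange that, on the triangles, $\partial_{x_2}\psi>0$ for $x_2\le-2$ and $\partial_{x_0}\psi<0$ for $x_0\le-2$.

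The unbounded covectors of $\hat Q$ are conormal to the arcs, and $d\psi$ is not. Hence $\mathrm{graph}(R\,d\psi)$ misses $\hat Q$ for large $R$.

Start with $\phi=-R\psi$. Its normal derivatives at $\partial_\pm$ have the same signs as those of $\phi_+$. Modify it in the two collars to have the required form, keeping these derivatives nonzero over the triangles. This creates no intersections, because $\xi_j=0$ on $\hat Q$ in the $j$-th collar. Thus
$$\mathrm{graph}(-d\phi)\cap\hat Q=\emptyset.\tag{6}$$

*Step 3: displacing the product.* Suppose there is a point of $T(X,\phi)\cap\hat Y$. Its covector is $-H\,dt-d\phi$, with $|dt|=O(\eta)$. In particular $|\beta|\le C(1+\rho_1)$.

The point cannot lie in the part of the first piece where $\ell_2>1$. There $|\beta|\ge1/(C\epsilon)$ and $\rho_1\le C\epsilon|\beta|$, which contradicts this bound for small $\epsilon$.

At all other points of $\hat Y$, the $V_n$-component lies on a Lagrangian whose boundary at infinity is $O(\epsilon)$-close to $\partial_\infty A$. Since $a\notin\Sigma(X,A)$, the value of $\rho_1$ at our point is bounded, independently of small $\eta$ and $\epsilon$. So $\ell_1=1$, and the point lies in the unmodified product $A\times\hat Q$. Its covector is then a point of $\hat Q$ within $O(\eta)$ of $\mathrm{graph}(-d\phi)$. For small $\eta$ this contradicts (6). ∎

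### 8.3 Proof of (B)

Fix $i$ and write $\Xi_i=\Xi(-)(X_i)$. This functor sends $\emptyset$ to $0$. A reduced functor between stable ∞-categories is exact if and only if the canonical maps
$$\mathrm{can}_A:\Xi_i(A)\to\Omega\,\Xi_i(\Sigma A)$$
are equivalences [HA, 1.4.2.13]. Here $\Sigma$ and $\Omega$ denote suspension and loops.

A square (4) induces a map $\gamma:\Xi_i(A)\to\Omega\,\Xi_i(A')$. By the universal properties of $\Sigma A$ and $\Omega A'$, it factors in two ways:
$$\Xi_i(A)\xrightarrow{\mathrm{can}_A}\Omega\,\Xi_i(\Sigma A)\to\Omega\,\Xi_i(A'),\qquad \Xi_i(A)\to\Xi_i(\Omega A')\xrightarrow{\mathrm{can}_{\Omega A'}}\Omega\,\Xi_i(A').$$

Fix a generic $a$ and $w\in D_i$. Let $I_w\subset H^*\Xi_i(A)$ be the image of $H^*F(A,a)(X_{i,w})$. Define $I_w'\subset H^*\Xi_i(A')$ in the same way. These groups are finitely generated, and by (1) they exhaust the cohomology as $w\to\infty$. They are isomorphic as ungraded groups, because $A'$ is a shift of $A$ with the same Floer data.

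Take the square supplied by Proposition 11 for $X=X_{i,w}$, with $\eta$ so small that $[a,a+2\eta]$ misses $\Sigma(X,A)$. Propositions 11 and 9(b) give $\gamma(I_w)=I_w'$. A surjection between isomorphic finitely generated abelian groups is injective, so $\gamma$ is injective on $I_w$.

The first factorization now shows that $\mathrm{can}_A$ is injective on $I_w$. The second shows that the image of $\mathrm{can}_{\Omega A'}$ contains $I_w'$. The square depends on $w$, but the canonical maps do not. Letting $w\to\infty$, we find that $\mathrm{can}_A$ is injective and $\mathrm{can}_{\Omega A'}$ is surjective on cohomology.

Every brane avoiding the stop occurs both as $A$ and as $A'$. Hence $\mathrm{can}_L$ is an equivalence whenever $L$ and its suspension are equivalent to such branes. Exactness of a functor to modules can be checked on each $X_i$, so (B) follows. ∎

### 8.4 Proof of (C)

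Let $M$ be Weinstein, so that its Liouville field is gradient-like for a Morse function. By [T3], every object of $\mathrm{Lag}_{\mathrm{sk}M}(M)$ is a finite iterated extension of cocores with brane structures. By (A), $\Xi$ sends each cocore to the module it represents. By (B), it therefore lands in $\mathrm{Tw}\,\mathcal W(M)$. Its image generates because the cocores generate $\mathcal W(M)$ [CDGG, GPS2]. ∎
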